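\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\cD}{{\mathcal{D}}}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[Hermite expansions in several variables]
{Sharp Hermite expansions for the Hardy class in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For functions on $\R^d$ which, together with their Fourier transforms,
are bounded by a given Gaussian, the largest possible size of each
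Hermite coefficient and of each Hermite projection is determined up to
a constant factor.  The exponential rate does not depend on $d$, as
Garg and Thangavelu expected, but the power of the degree that they
expected is too small by exactly $1/4$ whenever $d\ge2$.  The
corresponding $L^2$ class is described exactly.  Vemuri's confinement
conjecture for the harmonic oscillator is proved in all dimensions,
with the best Gaussian at each time.
\end{abstract}

\maketitle

\section{Introduction}

We normalize the {\em Fourier transform} on $\R^d$ by
$$
\hat f(\xi)=(2\pi)^{-d/2}\int f(x)e^{-i\xi\cdot x}\,dx,
$$
and put $g_a(x)=e^{-a\abs{x}^2/2}$.  The {\em Hardy class} $E(a)$ is the
Banach space of functions $f$ for which
$$
\norm{f}_{E(a)}=\max\big(\norm{f/g_a}_\infty,\|\hat f/g_a\|_\infty\big)
$$
is finite.  By Hardy's theorem \cite{Hardy}, it is zero for $a>1$ and is
spanned by $g_1$ for $a=1$.  Our concern is the remaining case
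$a=\tanh2\alpha$, $\alpha>0$.  Let $\phi_\nu$, $\nu\in\Z_{\ge0}^d$, be the
normalized Hermite functions, and let $P_k$ be the orthogonal projection
onto the span of those with $\abs{\nu}=k$.  The starting point is the
following result, established in the proof of \cite[Theorem 2.2]{Vemuri}.

\begin{thm}[Vemuri]\label{T:vemuri}
If $d=1$ and $f\in E(\tanh2\alpha)$, then
$\ip{f}{\phi_k}=O(k^{-1/4}e^{-\alpha k})$.
\end{thm}

Garg and Thangavelu \cite{GT} took up the problem in several variables.
They proved
\begin{equation}\label{E:GT}
\norm{P_kf}=O(k^{(d-2)/4}e^{-\alpha k})
\end{equation}
when $f\in E(a)$ is $O(d)$-finite, and also when all partial Fourier
transforms of $f$ obey the Gaussian bound.  They expected (\ref{E:GT})
to hold throughout $E(a)$, but their general estimate has the smaller
exponent $s$ given by $\tanh2s=a/2$.  Further exponential estimates are
due to Neyt, Toft and Vindas \cite{NTV}.  The most recent bound known to
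us is that of Achar, Chaurasia and Manna \cite{ACM}, namely
$\ip{f}{\phi_\nu}=O(d^{\abs{\nu}}\abs{\nu}^{(d-2)/4}e^{-\alpha\abs{\nu}})$.

We find the true orders of magnitude.  With both suprema taken over the
unit ball of $E(a)$, we show that
\begin{align}
\sup_f\abs{\ip{f}{\phi_\nu}}&\asymp
\frac{\prod_{j=1}^d(1+\nu_j)^{1/4}}{(1+\abs{\nu})^{1/2}}\,
e^{-\alpha\abs{\nu}}&&(d\ge1,\ \text{all }\nu),\label{E:main1}\\
\sup_f\norm{P_kf}&\asymp k^{(d-1)/4}e^{-\alpha k}
&&(d\ge2,\ k\ge1).\label{E:main2}
\end{align}
The upper bounds are Theorems \ref{T:coefficients} and
\ref{T:projections}, and the lower bounds are Examples
\ref{X:projections} and \ref{X:coefficients}.  For $d=1$,
(\ref{E:main1}) is Theorem \ref{T:vemuri}.  For $d\ge2$ it removes the
factor $d^{\abs{\nu}}$ from the bound of \cite{ACM}, while
(\ref{E:main2}) shows that (\ref{E:GT}) has the right exponential rate
but is false.

Following \cite{Vemuri}, we obtain (\ref{E:main1}) from the
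Phragm\'en--Lindel\"of principle for the Bargmann transform, and Cauchy's
formula on a well chosen contour.  In \cite{GT,ACM} the principle is used
on complex lines through real vectors.  We use it on a family of conics,
which reach all the points where it is needed.  The same conics produce
the examples.  For (\ref{E:main2}) we give an exact description of the
$L^2$ analogue of $E(a)$, which yields the dimension-free inequality
\begin{equation}\label{E:L2}
\sum_{k=0}^\infty e^{\alpha(2k+d)}\norm{P_kf}^2
\le\norm{f/g_a}\,\|\hat f/g_a\|.
\end{equation}

Vemuri conjectured that the harmonic oscillator carries
$E(\tanh2\alpha)$ into $E(\tanh\alpha)$.  Kulikov, Oliveira and Ramos
\cite{KOR}, building on \cite{EKPV}, proved this outside a discrete set
of times.  They found a time-dependent rate with an $\varepsilon$ loss,
and conjectured that the loss can be removed; see also \cite{Chaurasia}.
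Radchenko and Ramos \cite{RR} settled Vemuri's conjecture for $d=1$.
Theorem \ref{T:confinement} gives both statements for every $d$.

For background on the Bargmann transform and on Hermite and Laguerre
functions, see \cite{Folland,Thangavelu}.  Throughout, $\norm{\cdot}$ is
the $L^2(dx)$ norm, the dot product on $\C^d$ is bilinear, and
$$
a=\tanh2\alpha=\sin2\eta,\qquad 0<\eta<\pi/4.
$$
The positive constants $C$, $c$, and those implied by $\asymp$, depend
only on $a$ and $d$.

\section{Exponential decay of Hermite coefficients}

For $w=u+iv\in\C^d$ let
$$
G_w(x)=\pi^{-d/4}\exp\Big(-\frac{\abs{x}^2}2+\sqrt2\,w\cdot x
-\frac{w\cdot w}2\Big)=\sum_\nu\frac{w^\nu}{\sqrt{\nu!}}\,\phi_\nu(x).
$$
The {\em Bargmann transform} is
$$
Uf(w)=\int f\,G_w\,dx=\sum_\nu\ip{f}{\phi_\nu}\frac{w^\nu}{\sqrt{\nu!}}.
$$
It is unitary onto the Fock space, in which the monomials
$w^\nu/\sqrt{\nu!}$ are orthonormal.  We have $\widehat{G_w}=G_{-iw}$,
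$U\hat f(w)=Uf(-iw)$ and $UG_w(\zeta)=e^{w\cdot\zeta}$.

Given {\em orthogonal} vectors $A,B\in\R^d$, define
\begin{equation}\label{E:conic}
\begin{gathered}
w(z)=e^{i\pi/4}(e^zA-ie^{-z}B),\qquad
q(z)=\tfrac12(e^{2z}\abs{A}^2+e^{-2z}\abs{B}^2),\\
X_\pm(s)=e^sA\pm e^{-s}B.
\end{gathered}
\end{equation}
Then $\abs{X_+(s)}=\abs{X_-(s)}$.  If $z=s+i(\theta-\pi/4)$ with
$0<\theta<\pi/2$, and $w(z)=u+iv$, it follows that
\begin{equation}\label{E:uv}
u=X_+(s)\cos\theta,\qquad v=X_-(s)\sin\theta,\qquad
\Re q(z)=\abs{u}\abs{v}.
\end{equation}
Since $\tan(\pi/4\pm\eta)=e^{\pm2\alpha}$, we have
$\abs{v}=e^{\pm2\alpha}\abs{u}$ on the lines $\Im z=\pm\eta$.

\begin{lem}\label{L:PL}
Let $\norm{f}_{E(a)}\le1$ and $F(w)=Uf(e^\alpha w)$.  Then
$$
\abs{F(u+iv)}\le C\exp\frac{e^{-t}\abs{u}^2+e^t\abs{v}^2}2
\qquad\text{for all }\abs{t}\le2\alpha.
$$
\end{lem}

\begin{proof}
A Gaussian integral gives
$\int g_a\abs{G_w}\,dx=C\exp\frac12(e^{-4\alpha}\abs{u}^2+\abs{v}^2)$.
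This proves the case $t=2\alpha$, and the case $t=-2\alpha$ follows from
$Uf(w)=U\hat f(iw)$.  If $\abs{v}\le e^{-2\alpha}\abs{u}$ or
$\abs{v}\ge e^{2\alpha}\abs{u}$, the asserted bound is monotone in
$t\in[-2\alpha,2\alpha]$, and we are done.

Otherwise $\abs{v}/\abs{u}=\tan\theta$ with $\abs{\theta-\pi/4}<\eta$.
Define $A$ and $B$ by $A+B=u/\cos\theta$ and $A-B=v/\sin\theta$.  These
two vectors have equal length, so $A\cdot B=0$, and
$u+iv=w(i(\theta-\pi/4))$.  By (\ref{E:uv}) and the cases
$t=\mp2\alpha$, the entire function $F(w(z))e^{-q(z)}$ is bounded by $C$
on the lines $\Im z=\pm\eta$.  Between them it is
$O(\exp(Me^{2\abs{\Re z}}))$ for some $M$, and the strip has width less
than $\pi/2$.  By the Phragm\'en--Lindel\"of principle the bound $C$
holds in the whole strip.  Thus $\abs{F(u+iv)}\le Ce^{\abs{u}\abs{v}}$,
which implies the assertion.
\end{proof}

Cauchy's formula on a torus, with Lemma \ref{L:PL}, would lose a
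logarithm when, for instance, $d=2$ and $\nu_1=\nu_2$.  We will deform
the torus, and the next lemma estimates the integral that results.

\begin{lem}\label{L:integral}
Let $p_1,\dots,p_d$ be positive numbers with sum $1$.  For
$\tau\in(\R/2\pi\Z)^d$ put
$$
\sigma_j=\cos2\tau_j,\quad m=\sum p_j\sigma_j,\quad
V=\sum p_j(1-\sigma_j^2),\quad R=\sqrt{V+\abs{m}}.
$$
Then $\int e^{-\lambda m^2/R}\,d\tau\le C\lambda^{-1/2}$ for all
$\lambda>0$, with $C$ depending only on $d$.
\end{lem}

\begin{proof}
View the $\sigma_j$ as independent random variables.  Their density
$\pi^{-1}(1-\sigma^2)^{-1/2}$ is in $L^r$ for $r<2$.  Assume
$p_1\ge p_2\ge\cdots$.  If $p_1\ge2/3$, then $\abs{m}\le1/6$ forces
$\abs{\sigma_1}\le3/4$.  So $m$ has bounded density on $[-1/6,1/6]$, and
the result follows from $R\le\sqrt2$.

If $p_1<2/3$, then $p_2\ge1/(3d)$.  By Young's inequality, a partial sum
of $\sum p_j\sigma_j$ has density bounded in $L^{3/2}$ if it contains one
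of the first two terms, and bounded in $L^4$ if it contains both (as
$L^{8/5}*L^{8/5}\subset L^4$).  Put $R_0=\abs{m}^{1/2}$ and
$R_j=(p_j(1-\sigma_j^2))^{1/2}$ for $j\ge1$.  Since
$R\le(d+1)\max_jR_j$, it suffices to treat each $R_j$ in place of $R$.
For $j=0$, H\"older's inequality gives the bound
$C\|e^{-\lambda\abs{y}^{3/2}}\|_{L^{4/3}(dy)}=C\lambda^{-1/2}$.

For $j\ge1$, let $\varrho$ be the density of $m-p_j\sigma_j$, and
$M\varrho$ its Hardy--Littlewood maximal function.  Given
$\sigma_j=\sigma$, the expectation of $e^{-\lambda m^2/R_j}$ is at most
$(\pi R_j/\lambda)^{1/2}M\varrho(-p_j\sigma)$.  Take $r=3/2$ if $j\le2$,
and $r=4$ otherwise.  By H\"older's inequality and the maximal theorem,
the full expectation is at most
$$
C\lambda^{-1/2}p_j^{1/4}\int_{-1}^1
\frac{M\varrho(-p_j\sigma)}{(1-\sigma^2)^{1/4}}\,d\sigma
\le C\lambda^{-1/2}p_j^{1/4-1/r}\norm{\varrho}_r\le C\lambda^{-1/2}.
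\qedhere
$$
\end{proof}

From now on, given $\nu$, we write $n_j=\nu_j+1$, $n=\sum n_j$ and
$p_j=n_j/n$.  Stirling's formula gives
\begin{equation}\label{E:stirling}
\sqrt{\nu!}\;e^{n/2}\prod n_j^{-\nu_j/2}\asymp\prod n_j^{1/4}.
\end{equation}

\begin{thm}\label{T:coefficients}
If $\norm{f}_{E(a)}\le1$, then for all $\nu$
$$
\abs{\ip{f}{\phi_\nu}}\le C(1+\abs{\nu})^{-1/2}
\prod_{j=1}^d(1+\nu_j)^{1/4}\;e^{-\alpha\abs{\nu}}.
$$
\end{thm}

\begin{proof}
In the notation of Lemma \ref{L:integral}, put
$$
\varepsilon=\min(2\alpha,1/4),\qquad t=t(\tau)=\varepsilon m/R,
$$
with $t=0$ at the finitely many points where $R=0$.  Then
$\abs{t}\le\varepsilon\min(1,R)$.  We have $\abs{\partial_jm}\le2R$ and
$\abs{\partial_jV}\le4R$, so $\abs{\partial_jR}\le3$ and
$\abs{\partial_jt}\le5\varepsilon$ almost everywhere.  Hence $t$ is
Lipschitz, uniformly in $\nu$.  Let $\Gamma$ be the Lipschitz cycle
$$
w_j=\sqrt{n_j/D_j}\;e^{i\tau_j},\qquad
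D_j=\cosh t-\sigma_j\sinh t\in[e^{-\varepsilon},e^\varepsilon].
$$
It is homotopic in $(\C\setminus0)^d$ to a standard torus.  So, with $F$
as in Lemma \ref{L:PL},
$$
\frac{e^{\alpha\abs{\nu}}\ip{f}{\phi_\nu}}{\sqrt{\nu!}}
=\frac1{(2\pi i)^d}\int_\Gamma\frac{F(w)}{w^\nu}\,
\frac{dw_1}{w_1}\wedge\dots\wedge\frac{dw_d}{w_d}.
$$
The forms $dw_j/w_j=i\,d\tau_j-\frac12d\log D_j$ have bounded
coefficients.  On $\Gamma$ we have $e^{-t}u_j^2+e^tv_j^2=n_j$, so
$\abs{F}\le Ce^{n/2}$ there.  By (\ref{E:stirling}),
$$
e^{\alpha\abs{\nu}}\abs{\ip{f}{\phi_\nu}}
\le C\prod n_j^{1/4}\int\prod D_j^{n_j/2}\,d\tau.
$$
As a function of $t$, $\log D_j$ vanishes at $0$, has derivative
$-\sigma_j$ there, and has second derivative
$(1-\sigma_j^2)/D_j^2\le2(1-\sigma_j^2)$.  Since $V\le R$,
$$
\sum p_j\log D_j\le-tm+t^2V
=-\frac{\varepsilon m^2}{R}\Big(1-\frac{\varepsilon V}R\Big)
\le-\frac{\varepsilon m^2}{2R}.
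$$
Lemma \ref{L:integral}, with $\lambda=\varepsilon n/4$, bounds the last
integral by $Cn^{-1/2}$.
\end{proof}

\section{Exponential decay of Hermite projections}

Summing Theorem \ref{T:coefficients} over $\abs{\nu}=k$ is wasteful, and
we turn to $L^2$ methods.  Let $\Lambda=-i(x\cdot\nabla+d/2)$ be the
self-adjoint generator of the dilations
$e^{is\Lambda}h(x)=e^{ds/2}h(e^sx)$, and let $\cD$ be the domain of
$e^{\eta\abs{\Lambda}}$.  The computation behind the next theorem belongs
to the calculus of Howe's oscillator semigroup \cite{Howe}.

\begin{thm}\label{T:L2}
Let $f\in L^2(\R^d)$.  Both $f/g_a$ and $\hat f/g_a$ are in $L^2$ if and
only if the series
$$
h=\sum_{k=0}^\infty e^{\alpha(k+d/2)+ik\pi/4}P_kf
$$
converges in $L^2$ to an element of $\cD$.  In that case
$$
\norm{f/g_a}=\|e^{\eta\Lambda}h\|,\qquad
\|\hat f/g_a\|=\|e^{-\eta\Lambda}h\|.
$$
\end{thm}

\begin{proof}
Let $\cP$ be the space of finite linear combinations of Hermite
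functions.  For $p\in\cP$, the map $s\mapsto e^{ds/2}p(e^sx)$ is
holomorphic from the strip $\abs{\Im s}<\pi/4$ into $L^2$.  So $p$ is in
the domain of $e^{b\abs{\Lambda}}$ for every $b<\pi/4$, and
$\|e^{\mp\eta\Lambda}p\|=\|p(e^{\pm i\eta}\,\cdot)\|$.

Put $\gamma=e^{\alpha-i\pi/4}$ and
$Wp=e^{\alpha d/2}\sum_k\gamma^kP_kp$.  Using
$e^{2\alpha}/(1+a)=1/\cos2\eta$, we find that the Gaussian integrals
$$
e^{\alpha d}\ip{g_aG_{\gamma w}}{g_aG_{\gamma z}}
\qquad\text{and}\qquad
\ip{G_w(e^{i\eta}\,\cdot)}{G_z(e^{i\eta}\,\cdot)}
$$
are both equal to
$$
(\cos2\eta)^{-d/2}\exp\Big(\frac{w\cdot\bar z}{\cos2\eta}
+\frac{i\tan2\eta}2(w\cdot w-\bar z\cdot\bar z)\Big).
$$
Replacing $\gamma$ by $-i\gamma$ in the first has the same effect as
replacing $\eta$ by $-\eta$ in the second.  Comparison of Taylor
coefficients in $w$ and $\bar z$ gives
\begin{equation}\label{E:gram}
\norm{g_aWp}=\|e^{-\eta\Lambda}p\|,\qquad
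\|g_a\widehat{Wp}\|=\|e^{\eta\Lambda}p\|\qquad(p\in\cP).
\end{equation}

Next, $\cP$ is dense in $\cD$ for the Hilbert norm
$\|e^{\eta\abs{\Lambda}}y\|$.  Indeed, suppose $y\in\cD$ is orthogonal
to $\cP$ in this sense.  Let $p\in\cP$, and let $\mu$ be the spectral
measure of $\Lambda$ for the pair $p,y$.  Since
$\Lambda\cP\subset\cP$, all moments of
$e^{2\eta\abs{\lambda}}d\mu(\lambda)$ vanish.  This measure has a finite
exponential moment, because $\eta<\pi/4$.  So $\mu=0$ and
$\ip{p}{y}=0$.  As $p$ is arbitrary, $y=0$.

Suppose $f/g_a,\hat f/g_a\in L^2$.  By (\ref{E:gram}) and density, the
functional $T(p)=\ip{Wp}{f}$ extends to $\cD$ and satisfies
$$
\abs{T(y)}\le\norm{f/g_a}\|e^{-\eta\Lambda}y\|,\qquad
\abs{T(y)}\le\|\hat f/g_a\|\|e^{\eta\Lambda}y\|.
$$
Use the first inequality on the spectral subspace $\Lambda\ge0$ and the
second on its complement.  Then $T$ is bounded on $L^2$, so
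$T(y)=\ip{y}{h}$ for some $h\in L^2$.  Taking $y=\phi_\nu$ shows that
$h$ is the sum of the series.  Taking
$y=1_{[-N,N]}(\Lambda)e^{\pm2\eta\Lambda}h$ and letting $N\to\infty$
gives $\|e^{\eta\Lambda}h\|\le\norm{f/g_a}$ and
$\|e^{-\eta\Lambda}h\|\le\|\hat f/g_a\|$.

Conversely, if $h\in\cD$, then (\ref{E:gram}) gives
$\abs{\ip{Wp}{f}}=\abs{\ip{p}{h}}\le\|e^{\eta\Lambda}h\|\norm{g_aWp}$.
Since $W\cP=\cP$, there is $f_1$ with
$\norm{f_1}\le\|e^{\eta\Lambda}h\|$ and $\ip{p}{f}=\ip{g_ap}{f_1}$ for
all $p\in\cP$.  Hence $f=g_af_1$.  The same argument applies to
$\hat f$.
\end{proof}

Since $\norm{h}^2=\ip{e^{\eta\Lambda}h}{e^{-\eta\Lambda}h}$, inequality
(\ref{E:L2}) follows.  Its constant $1$ is best possible, because $0$ is
in the spectrum of $\Lambda$.

Write $P_k=\sum_\ell P_{k,\ell}$, where $P_{k,\ell}$ projects onto the
part of the range of $P_k$ belonging to spherical harmonics of degree
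$\ell$.  Here $0\le\ell\le k$ and $k-\ell$ is even.  Put
$$
S_k(h)=\sum_\ell\sqrt{(k-\ell+1)(k+\ell+d-1)}\;\norm{P_{k,\ell}h}^2.
$$

\begin{lem}\label{L:trace}
If $h$ is in the domain of $\Lambda$, then
$S_k(h)\le4(\norm{h}^2+\norm{\Lambda h}^2)$.
\end{lem}

\begin{proof}
Functions whose angular part is a fixed spherical harmonic form a
subspace reducing $\Lambda$ and $P_k$.  So we may assume that $h$ is a
radial function times a solid harmonic $Y$ of degree $\ell$.  Let
$\kappa=\ell+d/2$.  The normalized functions $e_j$ obtained from
$L_j^{\kappa-1}(\abs{x}^2)Y(x)g_1(x)$, $j\ge0$, form an orthonormal basis
of this subspace, and $e_j$ is in the range of $P_{2j+\ell}$.  The
recurrences for Laguerre polynomials give
$$
i\Lambda e_j=b_je_{j+1}-b_{j-1}e_{j-1},\qquad
b_j=\sqrt{(j+1)(j+\kappa)},\quad b_{-1}=0.
$$
Thus $h_j=\abs{\ip{h}{e_j}}$ and $h_j'=\abs{\ip{\Lambda h}{e_j}}$ satisfy
$b_jh_j\le b_{j+1}h_{j+2}+h_{j+1}'$.

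Let $\beta_j=((j+\frac12)(j+\kappa-\frac12))^{1/4}$, so that
$\beta_j^2\le b_j$.  The inequality
$(x-\frac12)(x+1)^2\le x^2(x+\frac32)$, at $x=j+1$ and $x=j+\kappa$,
gives $\beta_jb_{j+1}\le\beta_{j+2}b_j$.  Therefore
\begin{equation}\label{E:step}
\beta_jh_j\le\beta_{j+2}h_{j+2}+b_j^{-1/2}h_{j+1}'.
\end{equation}
Fix $j$.  The series $\sum_i1/b_{j+2i}$ diverges, so there is a least $M$
with $\sum_{i=0}^M1/b_{j+2i}\ge1$.  For some $m\le M$ we must have
$b_{j+2m}h_{j+2m}^2\le\norm{h}^2$.  Applying (\ref{E:step}) $m$ times,
and then the Cauchy--Schwarz inequality, we get
$$
\beta_jh_j\le\norm{h}+\Big(\sum_{i<m}\frac1{b_{j+2i}}\Big)^{1/2}
\norm{\Lambda h}\le\norm{h}+\norm{\Lambda h}.
$$
Finally, $2\beta_j^2$ is the weight in $S_k$ when $k=2j+\ell$.
\end{proof}

\begin{thm}\label{T:projections}
If $\norm{f}_{E(a)}\le1$ and $k\ge1$, then
$S_k(f)\le Ck^{d/2}e^{-2\alpha k}$.  In particular
$$
\norm{P_kf}\le Ck^{(d-1)/4}e^{-\alpha k}.
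$$
\end{thm}

\begin{proof}
We may assume $k\ge2/\alpha$.  Apply Theorem \ref{T:L2} with the
parameters $\alpha'=\alpha-1/k$ and $a'=\tanh2\alpha'=\sin2\eta'$.  As
$a-a'\asymp1/k$, we have
$$
\|e^{\pm\eta'\Lambda}h\|^2\le\int e^{-(a-a')\abs{x}^2}\,dx\le Ck^{d/2}.
$$
Since $\eta'\ge c$, it follows that
$\norm{h}^2+\norm{\Lambda h}^2\le Ck^{d/2}$.  By Lemma \ref{L:trace},
$e^{2\alpha'k}S_k(f)\le S_k(h)\le Ck^{d/2}$, and
$e^{2\alpha'k}=e^{2\alpha k-2}$.  The last assertion holds because every
weight in $S_k$ is at least $\sqrt k$.
\end{proof}

For $\ell\le k/2$ the weight is at least $k/2$.  So the part of $P_kf$
with $\ell\le k/2$ does obey (\ref{E:GT}), which contains the
$O(d)$-finite case of \cite{GT}.  Only high angular momentum can violate
(\ref{E:GT}).

\section{Sharpness}

Our examples are superpositions of the Gaussians $G_w$ along the conics
(\ref{E:conic}).  Let $\Omega$ be a Riemannian manifold of dimension
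$d-1$ and finite volume, and let $A(y)$, $B(y)$ be bounded smooth
functions on $\Omega$ with $A\cdot B=0$.  Then $w$, $q$ and $X_\pm$ also
depend on $y$.  Let $J_\pm(s,y)$ be the absolute value of the Jacobian of
$X_\pm:\R\times\Omega\to\R^d$.

\begin{lem}\label{L:construction}
Suppose that almost every point of $\R^d$ has at most $N$ preimages under
$X_\pm$ at which $J_\pm\ne0$.  Let $\chi(z,y)$ be measurable in $y$,
entire in $z$, and uniformly $O(e^{-\abs{z}})$ for
$\abs{\Im z}\le\eta$.  Suppose that
$$
\abs{\chi(s\pm i\eta,y)}\le KJ_\pm(s,y)\qquad(s\in\R).
$$
Then there is $f$ with $\norm{f}_{E(a)}\le CNK$ and
\begin{equation}\label{E:construction}
Uf(e^\alpha\zeta)=\int_\Omega\int_\R\chi(s,y)\,
e^{-q(s)+w(s)\cdot\zeta}\,ds\,dy.
\end{equation}
\end{lem}

\begin{proof}
Put $f=\iint\chi\,e^{-q}\,G_{e^{-\alpha}w}\,ds\,dy$.  For real $s$ we have
$e^{q}=e^{\abs{w}^2/2}\ge\norm{G_{e^{-\alpha}w}}$.  So the integral
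converges in $L^2$, and (\ref{E:construction}) holds.  For
$0\le\Im z\le\eta$, (\ref{E:uv}) shows that
$\abs{e^{-q}G_{e^{-\alpha}w}(x)}$ equals
$$
\pi^{-d/4}\exp\Big(-\frac{\abs{x}^2}2+\sqrt2e^{-\alpha}u\cdot x
-\frac{e^{-2\alpha}}2(\abs{u}^2-\abs{v}^2)-\abs{u}\abs{v}\Big).
$$
Since $\abs{v}\le e^{2\alpha}\abs{u}$ in this strip, the expression is
bounded for fixed $x$, and we may move the $s$-integral to
$\Im z=\eta$.  There $\abs{v}=e^{2\alpha}\abs{u}$, and completing the
square turns the expression into
$$
\pi^{-d/4}g_a(x)\exp\Big(-\frac{1-a}2\abs{x-c_1X_+(s,y)}^2\Big),
\qquad c_1=\frac{\sqrt2e^{-\alpha}\cos(\pi/4+\eta)}{1-a}.
$$
By the area formula,
$$
\frac{\abs{f(x)}}{g_a(x)}\le CK\iint
e^{-\frac{1-a}2\abs{x-c_1X_+}^2}J_+\,ds\,dy\le CNK.
$$
The Fourier transform replaces $w$ by $-iw=v-iu$.  So the same argument
on the line $\Im z=-\eta$, with $X_-$ in place of $X_+$, bounds
$\hat f/g_a$.
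\end{proof}

In both examples, $J_\pm=D\abs{L_\pm}$, where $D$ is a constant and
$L_\pm(s,y)$ is a Laurent polynomial in $e^s$ with bounded degree and
bounded coefficients.  We take
\begin{equation}\label{E:chi}
\chi(z,y)=\epsilon(y)\,e^{-z^2}L_+(z-i\eta,y)\,L_-(z+i\eta,y),
\qquad\abs{\epsilon(y)}=1.
\end{equation}
Lemma \ref{L:construction} then applies with $K=C/D$.

\begin{ex}\label{X:projections}
Let $d\ge2$.  For each $k\ge1$ there is $f\ne0$ with
$$
\norm{P_kf}\ge c\,k^{(d-1)/4}e^{-\alpha k}\norm{f}_{E(a)}.
$$
\end{ex}

\begin{proof}
Fix a unit vector $\mathbf e$.  Let $y=(\tau,\omega)$, where
$\tau\in\R/2\pi\Z$ and $\omega$ runs over the unit sphere $S^{d-2}$ of
$\mathbf e^\perp$.  With $r=\sqrt{k/2}$, put
$$
A=r(\mathbf e\cos\tau+\omega\sin\tau),\qquad
B=r(-\mathbf e\sin\tau+\omega\cos\tau).
$$
In cylindrical coordinates about $\mathbf e$ we find
$J_\pm=r^d\abs{L_\pm}$, where
$$
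L_\pm=2\sinh2s\;(e^s\sin\tau\pm e^{-s}\cos\tau)^{d-2}.
$$
A value of $X_\pm$ off the axis $\R\mathbf e$ determines $s$ and $\omega$
up to sign, and then $\tau$.  So $N=4$.  Take
$\epsilon=e^{-i(k+2d-4)\tau}$ in (\ref{E:chi}).  The resulting function
satisfies $\norm{f}_{E(a)}\le Ck^{-d/2}$.

By (\ref{E:construction}),
$e^{\alpha k}UP_kf(\zeta)=\frac1{k!}\iint\chi e^{-q}(w\cdot\zeta)^k\,ds\,dy$.
Here $q=\frac k2\cosh2s$ and
$$
w=e^{i\pi/4}r\big(e^{i\tau}(\mathbf e-i\omega)\cosh s
+e^{-i\tau}(\mathbf e+i\omega)\sinh s\big).
$$
Thus $(w\cdot\zeta)^k$ is a trigonometric polynomial in $\tau$ of degree
at most $k$.  The product $L_+(s-i\eta)L_-(s+i\eta)$ has degree $2d-4$,
and its coefficient of $e^{i(2d-4)\tau}$ is
$$
T(s)=4(\sinh^22s+a^2)\Big(\frac{a-\cosh2s}2\Big)^{d-2}.
$$
Only the product of the top terms survives integration in $\tau$, so
$$
e^{\alpha k}UP_kf(\zeta)=2\pi e^{ik\pi/4}\,\frac{r^k}{k!}\,I\,Z(\zeta),
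$$
where
$$
I=\int e^{-s^2}T(s)\cosh^ks\;e^{-\frac k2\cosh2s}\,ds,\qquad
Z(\zeta)=\int_{S^{d-2}}((\mathbf e-i\omega)\cdot\zeta)^k\,d\omega.
$$
The function $T$ has constant sign and $\abs{T}\ge c$.  Restricting to
$\abs{s}\le k^{-1/2}$ gives $\abs{I}\ge ck^{-1/2}e^{-k/2}$.  In the Fock
space $\ip{(b\cdot\zeta)^k}{(b'\cdot\zeta)^k}=k!\,(b\cdot\overline{b'})^k$,
so the square of the norm of $Z$ is
$$
k!\iint(1+\omega\cdot\omega')^k\,d\omega\,d\omega'
\ge c\,k!\,2^kk^{-(d-2)/2}.
$$
Stirling's formula now gives $e^{\alpha k}\norm{P_kf}\ge ck^{-(d+1)/4}$,
as required.
\end{proof}

By the uniform boundedness principle, for $d\ge2$ and any positive
sequence $\varepsilon_k\to0$ there is a single $f\in E(a)$ for which
$\norm{P_kf}$ is not $O(\varepsilon_kk^{(d-1)/4}e^{-\alpha k})$.  In
particular (\ref{E:GT}) fails.

\begin{ex}\label{X:coefficients}
Let $d\ge1$.  For each $\nu$ there is $f\ne0$ with
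$$
\abs{\ip{f}{\phi_\nu}}\ge c\,n^{-1/2}\prod n_j^{1/4}\;
e^{-\alpha\abs{\nu}}\norm{f}_{E(a)}.
$$
\end{ex}

\begin{proof}
For bounded $n$ we may take $f=\phi_\nu$, so let $n$ be large.  Assume
$n_d=\max_jn_j$.  Let $\Omega=(-\delta,\delta)^{d-1}$, with $\delta$
small (for $d=1$, $\Omega$ is a point).  For $y\in\Omega$ define
$y_d=O(\delta)$ by $\sum_{j=1}^dn_j\sin2y_j=0$, and put
$$
A_j=\sqrt{n_j}\cos y_j,\qquad B_j=\sqrt{n_j}\sin y_j\qquad(1\le j\le d).
$$
Then $A\cdot B=0$ and $J_\pm=\abs{L_\pm}\prod\sqrt{n_j}$, where $L_\pm$
is the Jacobian determinant of $(e^s\cos y_j\pm e^{-s}\sin y_j)_{j=1}^d$.
Its coefficients are smooth functions of $y$ and of the ratios
$n_j/n_d\in[0,1]$.  At $y=0$ it equals $(n/n_d)e^{(2-d)s}$, up to sign.
So for small $\delta$ the function (\ref{E:chi}) satisfies
$$
\abs{\chi(0,y)}\ge1/2,\qquad
\abs{\chi(s,y)}+\abs{\partial_s\chi(s,y)}\le Ce^{-\abs{s}}.
$$
A preimage of $X$ at which $J_\pm\ne0$ gives an isolated real solution
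$(\lambda,A,B)$, with $\lambda=e^s$, of the system
$$
A_j^2+B_j^2=n_j,\qquad A\cdot B=0,\qquad\lambda^2A\pm B=\lambda X.
$$
The number of components of a real algebraic set is bounded in terms of
the number of variables and the degree of its equations \cite{Milnor}.
So $N\le C$, and $\norm{f}_{E(a)}\le C\prod n_j^{-1/2}$.

Put $\omega_j=e^s\cos y_j-ie^{-s}\sin y_j$, $m_j=\abs{\omega_j}^2$ and
$$
I(y)=\int_\R\chi(s,y)\prod_j\omega_j^{\nu_j}e^{-n_j(m_j-1)/2}\,ds.
$$
Choose $\epsilon(y)$ so that $I(y)\ge0$.  By (\ref{E:construction}) and
(\ref{E:stirling}),
$$
e^{\alpha\abs{\nu}}\abs{\ip{f}{\phi_\nu}}
\asymp\prod n_j^{-1/4}\int_\Omega I(y)\,dy.
$$
It remains to show that $I(y)\ge cn^{-1/2}$.

For $\abs{s}\le1$ the integrand is $\chi e^{n\Phi}\prod\omega_j^{-1}$,
where
$$
\Phi(s)=\sum p_j\big(\log\omega_j-(m_j-1)/2\big).
$$
We have $\Re\Phi(0)=0$ and $\Phi'(0)=i\sum p_j\sin2y_j=0$.  As
$\delta\to0$, $\Phi$ tends to $s-(e^{2s}-1)/2$ in $C^3[-1,1]$, uniformly
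in $\nu$ and $y$.  Hence $\Re\Phi''\le-c$ on $[-1,1]$.  By Laplace's
method this part of the integral has modulus at least
$c_0n^{-1/2}-Cn^{-1}$, with $c_0>0$ independent of $\delta$.

For $\abs{s}>1$, note that the $j$-th factor of the product has modulus
at most $e^{1/2}(m_je^{1-m_j})^{\nu_j/2}\le e^{1/2}$.  Since
$\nu_d\ge n/d-1$, the set where $m_d\notin[1/2,2]$ contributes
$O(e^{-cn})$.  If $\abs{s}>1$ and $m_d\in[1/2,2]$, then $s<-1$ and
$e^{-2s}\sin^2y_d\ge1/3$.  There $\abs{\chi}\le Ce^s\le C\delta$ and
$dm_d/ds\le-1/3$.  As $m_d$ is convex in $s$, we may use it as the
variable of integration, and this set contributes at most
$$
C\delta\int e^{-cn(m-1)^2}\,dm\le C\delta n^{-1/2}.
$$
Fixing $\delta$ small, and then taking $n$ large, completes the proof.
\end{proof}

\section{Confinement}

Let $H=-\Delta+\abs{x}^2$ and $\psi_t=e^{itH}\psi_0$.  Put
$$
a(t)=\frac{\sinh2\alpha}{\cosh2\alpha+\abs{\sin4t}}.
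$$
This function oscillates between $\tanh2\alpha$ and $\tanh\alpha$.

\begin{thm}\label{T:confinement}
If $\psi_0\in E(\tanh2\alpha)$, then $\psi_t\in E(a(t))$ for every
$t\in\R$.  Moreover
$$
\sup_t\norm{\psi_t}_{E(\tanh\alpha)}\le C\norm{\psi_0}_{E(\tanh2\alpha)}.
$$
\end{thm}

\begin{proof}
Assume $\norm{\psi_0}_{E(a)}\le1$.  Since
$|\widehat{\psi_t}|=\abs{\psi_{t-\pi/4}}$ and $a(t)$ has period $\pi/4$,
it is enough to estimate $\abs{\psi_t}$.  Let $\rho=e^{-2\alpha}$ and
$\abs{\tau}<2\alpha$.  We have $U\psi_t(w)=e^{idt}U\psi_0(e^{2it}w)$, so
Lemma \ref{L:PL}, with parameter $\tau$, gives
$$
\abs{U\psi_t(u+iv)}\le
C\exp\Big(\frac{b_-\abs{u}^2+b_+\abs{v}^2}2+b_0\,u\cdot v\Big),
$$
where $b_\pm=\rho(\cosh\tau\pm\sinh\tau\cos4t)$ and
$b_0=\rho\sinh\tau\sin4t$.  Note that $b_+<1$ and
$b_+b_--b_0^2=\rho^2$.

For fixed $u$, the function $v\mapsto e^{w\cdot w/2}U\psi_t(w)$ is, up to
scaling, the Fourier transform of
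$\psi_t(x)e^{-\abs{x}^2/2+\sqrt2u\cdot x}$.  By Fourier inversion,
$$
\begin{aligned}
\abs{\psi_t(x)}e^{-\abs{x}^2/2+\sqrt2u\cdot x}
&\le C\int\abs{U\psi_t(u+iv)}e^{(\abs{u}^2-\abs{v}^2)/2}\,dv\\
&\le C(1-b_+)^{-d/2}e^{M\abs{u}^2/2},
\end{aligned}
$$
where $M=(1-\rho^2+b_--b_+)/(1-b_+)$.  Taking $u=\sqrt2x/M$, we obtain
$$
\abs{\psi_t(x)}\le C(1-b_+)^{-d/2}g_b(x),\qquad
b=\frac2M-1=\frac{\cosh2\alpha-\cosh\tau}{\sinh2\alpha-\sinh\tau\cos4t}.
$$
The choice $\tau=0$ gives $b=\tanh\alpha$ and $b_+=\rho$, which proves
the uniform estimate.

If $\sin4t\ne0$, choose $\tanh\tau=a(t)\cos4t$.  Then
$\abs{\tau}<2\alpha$, and
$$
\cosh\tau-a(t)\sinh\tau\cos4t=\sqrt{1-a(t)^2\cos^24t}
=\cosh2\alpha-a(t)\sinh2\alpha,
$$
so $b=a(t)$.  If $\sin4t=0$, then $\psi_t$ is a unimodular multiple of an
iterated Fourier transform of $\psi_0$, and $a(t)=a$.
\end{proof}

The Gaussians used in \cite{Vemuri} show that $a(t)$ cannot be increased
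for any $t$.

\begin{ex}
The functions
$\psi_0^\pm(x)=\exp\big(-(a\pm i\sqrt{1-a^2})\abs{x}^2/2\big)$ belong to
$E(a)$.  Their Bargmann transforms are multiples of
$\exp(\mp ie^{-2\alpha}w\cdot w/2)$, so $\abs{\psi_t^\pm}$ is a multiple
of $g_b$ with
$$
b=\frac{\sinh2\alpha}{\cosh2\alpha\pm\sin4t}.
$$
\end{ex}

\begin{thebibliography}{99}

\bibitem{ACM}
S.~Achar, M.~Chaurasia and R.~Manna, \emph{Hermite expansions of
functions from the weighted Hardy class}, arXiv:2605.07673.

\bibitem{Chaurasia}
M.~Chaurasia, \emph{Gaussian decay for the harmonic oscillator},
arXiv:2606.04635.

\bibitem{EKPV}
L.~Escauriaza, C.~E.~Kenig, G.~Ponce and L.~Vega, \emph{The sharp Hardy
uncertainty principle for Schr\"odinger evolutions}, Duke Math. J.
\textbf{155} (2010), 163--187.

\bibitem{Folland}
G.~B.~Folland, \emph{Harmonic analysis in phase space}, Princeton
University Press, 1989.

\bibitem{GT}
R.~Garg and S.~Thangavelu, \emph{On the Hermite expansions of functions
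from the Hardy class}, Studia Math. \textbf{198} (2010), 177--195.

\bibitem{Hardy}
G.~H.~Hardy, \emph{A theorem concerning Fourier transforms}, J. London
Math. Soc. \textbf{8} (1933), 227--231.

\bibitem{Howe}
R.~Howe, \emph{The oscillator semigroup}, Proc. Sympos. Pure Math.
\textbf{48} (1988), 61--132.

\bibitem{KOR}
A.~Kulikov, L.~Oliveira and J.~P.~G.~Ramos, \emph{On Gaussian decay rates
of harmonic oscillators and equivalences of related Fourier uncertainty
principles}, Rev. Mat. Iberoam. \textbf{40} (2024), 481--502.

\bibitem{Milnor}
J.~Milnor, \emph{On the Betti numbers of real varieties}, Proc. Amer.
Math. Soc. \textbf{15} (1964), 275--280.

\bibitem{NTV}
L.~Neyt, J.~Toft and J.~Vindas, \emph{Quantitative uncertainty principles
for time-frequency Gaussian decay}, arXiv:2508.03273.

\bibitem{RR}
D.~Radchenko and J.~P.~G.~Ramos, \emph{Sharp Gaussian decay for the
one-dimensional harmonic oscillator}, arXiv:2305.18546.

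\bibitem{Thangavelu}
S.~Thangavelu, \emph{Lectures on Hermite and Laguerre expansions},
Princeton University Press, 1993.

\bibitem{Vemuri}
M.~K.~Vemuri, \emph{Hermite expansions and Hardy's theorem},
arXiv:0801.2234.

\end{thebibliography}

\end{document}
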